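\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title{Nearly maximal abelian varieties in Brill--Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be an irreducible subvariety of a Brill--Noether locus $W^s_d(C)\subsetneq J^d(C)$, stable under an abelian subvariety of dimension $a>0$. Then $\dim Z=d-2s-a-e$ with $e\ge 0$, and Ciliberto, Mendes Lopes and Pardini classified the case $e=0$. We prove, with no assumption on the genus, that if $e\le a/1000$ then $Z$ is contained in one of the varieties of their list. In particular $C$ is a double cover. The range is optimal up to the constant: the statement fails with $e=a$ for every $a$, and in one example with $e=a/2$.
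\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Abramovich and Harris \cite{ah}, motivated by the study of points of bounded degree over number fields, asked which curves have abelian varieties in their Brill--Noether loci. Debarre and Fahlaoui \cite{df} put the question in the following setting:
\begin{itemize}
\item[(*)] $C$ is a smooth complex projective curve of genus $g$, $A\subset J(C)$ is an abelian subvariety of dimension $a>0$, and $Z\subseteq W^s_d(C)\subsetneq J^d(C)$ is an irreducible closed subvariety of dimension $r$ with $Z+A=Z$.
\end{itemize}
They proved \cite[Proposition 3.3]{df} that
\begin{equation}\label{eq:DF}
e:=d-2s-a-r\ge 0 .
\end{equation}
We call $e$ the \emph{defect} of the pair $(A,Z)$.

The pairs $(A_0,Z_0)$ of defect zero were determined in \cite{df} for $d+r\le g-1$, and in general by Ciliberto, Mendes Lopes and Pardini \cite{cmp}. Each of them comes from a double cover $\varphi\colon C\to C'$ of a curve of genus $g'>0$, in one of two ways:
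\begin{itemize}
\item[(a)] $A_0=\varphi^*J(C')$ and $Z_0=\varphi^*J^{g'+s}(C')+W_{d-2g'-2s}(C)$;
\item[(b)] $(d,s)=(g-1,0)$, $\varphi$ is \'etale, $A_0$ is its Prym variety, and $Z_0$ consists of the classes with norm $K_{C'}$ and odd $h^0$.
\end{itemize}
(A third family is listed in \cite{cmp}, with $C$ hyperelliptic and $g>2g'+1$. It is empty by the Castelnuovo--Severi inequality.)

For positive defect, the general results we know of require $g$ to be large compared with $d$, so that Castelnuovo's bound can be applied to multiples of the classes in $Z$; see \cite{ah,df} and, more recently, Kadets and Vogt \cite{kv}. They do not apply to the theta divisor $W_{g-1}(C)$, even for $e=1$.

Here we show that the list above governs a whole linear range of defects, in every genus (Theorem \ref{thm:main} and Corollary \ref{cor:main}):

\smallskip
\emph{If {\rm (*)} holds and $e\le a/1000$, then $Z\subseteq Z_0$ for a pair $(A_0,Z_0)$ of type {\rm (a)} or {\rm (b)}, with $\dim A_0\ge a-1000e$ and $\dim(A+A_0)\le a+e$.}
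\smallskip

For $e=0$ the conclusion reads $(A,Z)=(A_0,Z_0)$. This is the theorem of \cite{cmp}, which we use and do not reprove. Taking for $Z$ a translate of $A$, we see that the bound $a\le (d-2s)/2$ improves to $a<\frac{1000}{2001}(d-2s)$ on every curve which is not a double cover of a curve of positive genus.

Triple covers give pairs with $e=a$ for which the conclusion fails, so the range can only be improved by a constant factor. They suggest that the right hypothesis is $e<a$. This is false: there is a counterexample of genus $6$ with $e=a/2$ (see \S\ref{ssec:ex}). The best constant thus lies between $1/1000$ and $1/2$. We do not determine it, and for $a<1000$ our theorem adds nothing to \cite{cmp}.

As in \cite{cmp}, we reduce to $Z\subset W_{g-1}(C)$ and use the Gauss map. It sends a general $A$--orbit in $Z$ onto a subvariety of codimension $e$ of a linear subseries of $|K_C|$, and the divisors in this subvariety come split into two halves. For $e=0$ the Uniform Position Theorem applies; for $e>0$ it does not. Instead we make many points of one half collide with points of the other. A linear version of Kneser's addition theorem, due to Mirandola and Z\'emor \cite{mz}, then shows that a subseries of codimension $O(e)$ is pulled back from another curve, on which it turns out to be nearly complete. This only describes special points of the orbit. To reach the general point we differentiate Abel's sums repeatedly, and use Green's $H^0$--lemma \cite{green} to show that they are constant on a large linear series through that point.

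Section \ref{sec:fam} contains these two tools, which do not involve $A$. In Section \ref{sec:main} we prove the main result and give the examples.

\section{Families of split canonical divisors}\label{sec:fam}

\subsection{Generalities}
Let $C$ have genus $g\ge2$. We regard $\Omega=H^0(K_C)$ also as the space of $1$--forms on $J^{g-1}(C)$. Set
\[
\KK=\{(p_1,\dots,p_{2g-2})\in C^{2g-2}\ |\ p_1+\dots+p_{2g-2}\in |K_C|\}.
\]
For a point of $\KK$ we write $D=p_1+\dots+p_{g-1}$ and $D'=p_g+\dots+p_{2g-2}$. There is a finite morphism $\gamma\colon\KK\to\pp\Omega$ given by $D+D'$, and a morphism $\alpha\colon \KK\to J^{g-1}(C)$ given by $[D]=[K_C-D']$.

If $U$ is a space of sections of a line bundle on a curve, $U(-F)$ is the subspace vanishing on the effective divisor $F$. Recall that, for general points $q_i$,
\begin{equation}\label{eq:gen}
\dim U\bigl(-\textstyle\sum m_iq_i\bigr)=\max\bigl\{0,\dim U-\sum m_i\bigr\}.
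\end{equation}

A subspace $U\subseteq\Omega$ of dimension at least $2$ maps $C$ to a projective space. Let $f\colon C\to C'$ be the induced map to the normalization of the image, $\nu=\nu(U)$ its degree, and $M$ the hyperplane bundle on $C'$. Let $\omega$ be a section of $K_C-f^*M$ defining the base divisor of $U$. We call $(f,M,\omega)$ the \emph{data} of $U$. The map $h\mapsto\omega f^*h$ embeds $H^0(M)$ in $\Omega$, and we view $U$ also as a base point free, birational subspace of $H^0(M)$. If $U'\subseteq U$, then $\nu(U)$ divides $\nu(U')$.

A \emph{critical family} $(B,U)$ consists of an irreducible closed subvariety $B\subseteq\KK$ and a subspace $U\subseteq\Omega$ such that $\gamma(B)\subseteq\pp U$ and $\alpha^*\beta$ vanishes on the smooth locus of $B$ for all $\beta\in U$. The abelian integrals of these forms are then constant along any arc in $B$. The \emph{excess} of the family is $\dim\pp U-\dim B\ge0$. The family is \emph{big} if $\alpha|_B$ is generically finite. It is \emph{reduced} if the coordinates which are constant on $B$ add up to the base divisor of $U$, and the other coordinates are pairwise distinct as maps $B\to C$.

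To \emph{freeze} a set of coordinates means the following. We replace $B$ by the component, through a general point, of the fibre of these coordinates. We replace $U$ by $U(-F)$, where $F$ is the sum of all the coordinates which are now constant. The result is again a critical family, and it is big if $(B,U)$ is.

\begin{lem}\label{lem:op}
Let $(B,U)$ be a critical family of excess at most $e$.
\begin{enumerate}
\item[(i)] Freezing does not increase the excess.
\item[(ii)] Some freezing is reduced and has dimension at least $\dim B-e$.
\item[(iii)] If $(B,U)$ is big and $U'\subseteq U$ has codimension $c\le\dim B$, there is a big critical family $(B',U')$ of excess at most $e$ with $B'\subseteq B$ and $\dim B'\ge\dim B-c$.
\end{enumerate}
\end{lem}

\begin{proof}
If the frozen coordinates have transcendence degree $m$, then $\dim B$ drops by $m$, and $\dim U$ drops by at least $m$ by \eqref{eq:gen}. This gives (i).

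For (ii), freeze the nonconstant coordinates which coincide with another one. Now $\dim U$ drops by at least $2m$, so the excess drops by at least $m$, and $m\le e$.

For (iii) we may assume $c=1$ and $\gamma(B)\not\subseteq\pp U'$. The divisor cut on $B$ by $\pp U'$ is ample. So it has positive intersection with $(\alpha^*\Theta)^{\dim B-1}$, where $\Theta=W_{g-1}(C)$. Hence $\alpha$ is generically finite on one of its components.
\end{proof}

\subsection{Partial traces and collisions}
Let $(B,U)$ be a reduced critical family with $\dim B>0$, and let $(f,M,\omega)$ be the data of $U$. A point of $B$ determines, up to a scalar, a section $h\in U\subseteq H^0(M)$. The nonconstant coordinates fall into $\deg M$ \emph{groups} of $\nu$, the $i$--th group being the fibre of $f$ over a zero $y_i$ of $h$. Thus $y_i$ is a morphism $B\to C'$, and the group maps $B$ onto an irreducible curve $\Gamma_i\subseteq C^\nu$, finite over $C'$.

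Where $f$ is \'etale, $\omega(p)$ lies in the fibre of $K_{C'}-M$ at $f(p)$. The \emph{partial trace} $\tau_i$ is the sum of the $\omega(p)$ over the coordinates $p$ of the $i$--th group which belong to $D$. It is a rational section of the pull back of $K_{C'}-M$ to $\Gamma_i$. We say that $\tau_i$ and $\tau_l$ \emph{agree} if they are pulled back from the same rational section on $C'$. If they do not agree, they take different values at the general point of some irreducible curve in $\Gamma_i\times_{C'}\Gamma_l$.

\begin{rem}\label{rem:one}
Suppose that $\tau_i$ is pulled back from a section $\tau$ on $C'$, and that the $i$--th group has exactly one coordinate in $D$, or exactly one in $D'$. Then $\omega$ is the pull back of $\tau$, or of $\operatorname{Tr}_f\omega-\tau$. Hence $U\subseteq f^*H^0(K_{C'})$.

If $\nu=1$, two partial traces agree if and only if the corresponding coordinates are both in $D$ or both in $D'$.
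\end{rem}

We need the following case of \cite[Theorem 3.3]{mz}. Let $\TT\subseteq\C^n$ be a subspace contained in no coordinate hyperplane, and let $\TT^2$ be the span of the coordinatewise products of pairs of its elements. Suppose that $\TT^2$ is not the direct sum of its projections to two complementary nonempty sets of coordinates. Then
\begin{equation}\label{eq:kneser}
\dim\TT^2\ge 2\dim\TT-1 .
\end{equation}

\begin{lem}\label{lem:coll}
Let $(B,U)$ be a reduced critical family of excess at most $e$, with $\dim B\ge 6e+2$. Then one of the following occurs:
\begin{enumerate}
\item[(i)] there is $U'\subseteq U$ of codimension at most $3e$ with $\nu(U')>\nu(U)$;
\item[(ii)] there is a freezing $B_1$ of $B$, with $\dim B_1\ge\dim B-6e$, such that all the $\tau_i$ for which $y_i$ is nonconstant on $B_1$ agree.
\end{enumerate}
In particular, if $e=0$ then all the partial traces agree.
\end{lem}

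\begin{proof}
Take a maximal collection of pairs $(y_1,y_2),(y_3,y_4),\dots$ such that all these zeros are algebraically independent on $B$, and the two partial traces of each pair do not agree.

Suppose there are at most $3e$ pairs, and freeze their groups. By maximality, two zeros which are independent on the resulting family $B_1$ have partial traces which agree. Since $\dim B_1\ge2$, two dependent nonconstant zeros are both independent of a third one. So (ii) holds.

Suppose now that there are at least $j=3e+1$ pairs. We prove (i). The map $B\to\Gamma_1\times\dots\times\Gamma_{2j}$ is surjective. For each of the first $j$ pairs choose an irreducible curve in $\Gamma_{2i-1}\times_{C'}\Gamma_{2i}$ on which the partial traces differ. Let $Y$ be a component of the preimage of the product of these curves which dominates it. Then $\dim Y\ge\dim B-j$.

Let $t$ be the transcendence degree on $Y$ of the zeros of $h$ of multiplicity at least $3$, and let $Y_1\subseteq Y$ be obtained by freezing them. Let $F$ be the sum of the $y_i$ which are constant on $Y_1$, let $U_1=U(-F)$, and let $c$ be the codimension of $U_1$ in $U$. By \eqref{eq:gen}, $c\ge3t$.

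Fix a general point $b\in Y_1$, with section $h$. The zeros of $h$ outside $F$ are simple or double, and each of them is a general point of $C'$. Let $E$ be the set of those double zeros outside $F$ at which the two partial traces take different values. At each double zero $y$ outside $F$ choose a local coordinate $z$ and a trivialization of $M$, and write $h=c_yz^2+\cdots$. Set
\[
R=\{(\beta(y)/c_y)_{y\in E}\ |\ \beta\in U_1\}\subseteq\C^E .
\]
Let $\TT\subseteq\C^E$ be the space of velocities of the points of $E$ along tangent vectors to $Y_1$ at $b$. It lies in no coordinate hyperplane, and $m:=\dim\TT\ge j-t$.

\begin{claim}\label{cl:axes}
$R$ contains $\TT^2$, and it contains at most $e$ coordinate axes.
\end{claim}

\begin{proof}[Proof of the Claim]
Along an arc in $Y_1$ through $b$ we have, near $y\in E$, an expression $h_u=c(z,u)(z-y(u))^2$. The second derivative of $h_u$ at $u=0$ is an element of $U_1$ with value $2c_y\dot y(0)^2$ at $y$. By polarization, $\TT^2\subseteq R$.

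Suppose $R$ contains $e+1$ axes, and lift them to $\beta_0,\dots,\beta_e\in U_1$. The preimage in $B$ of the $(e+1)$--dimensional space $\pp\langle h,\beta_0,\dots,\beta_e\rangle$ has positive dimension at $b$. So there is an arc in $B$ through $b$ along which
\[
h_u=h+u^kw+O(u^{k+1})\in U_1,\qquad 0\ne w\in\langle\beta_0,\dots,\beta_e\rangle .
\]
Along this arc the zeros in $F$ do not move, and the other simple zeros move by $O(u^k)$. A double zero $y$ outside $F$ splits into two zeros $z=\pm\sqrt{-w(y)/c_y}\,u^{k/2}+o(u^{k/2})$.

For $\beta\in U$, the sum $\sum_i\int^{y_i(u)}\beta\tau_i$ is constant, because the family is critical. Its coefficient of $u^{k/2}$ gives
\[
\sum_{y\in E}\kappa_y\,\beta(y)\sqrt{-w(y)/c_y}=0,
\]
where $\kappa_y\ne0$ is the difference of the two partial traces at $y$. Take for $\beta$ one of the $\beta_i$ occurring in $w$. Then exactly one term is nonzero, a contradiction.
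\end{proof}

Set $\delta=\dim\TT^2-m\ge0$ and $\delta'=\dim R-\dim\TT^2\ge0$. The first derivatives of $h$ along $Y_1$ vanish on $E$, so
\[
\dim U_1(-E)\ge\dim Y_1+1\ge\dim U-e-j-t .
\]
Thus $c+m+\delta+\delta'\le e+j+t$. Using $m\ge j-t$, and then $c\ge3t$, we get
\begin{equation}\label{eq:budget}
c+\delta+\delta'\le e+2t,\qquad t+\delta+\delta'\le e .
\end{equation}

Let $E=\bigsqcup E_i$ be the finest partition such that $\TT^2$ is the direct sum of its projections. Let $m_i$ be the dimension of the projection of $\TT$ to $\C^{E_i}$. By \eqref{eq:kneser},
\[
m+\delta\ge\sum(2m_i-1)\ge m+\sum(m_i-1).
\]
Hence the $m_i$ which exceed $1$ add up to at most $2\delta$. So we can choose $m-2\delta$ parts with $m_i=1$ which move independently on $Y_1$. By \eqref{eq:budget},
\[
m-2\delta\ge 3e+1-t-2\delta\ge e+1+\delta' .
\]
By Claim \ref{cl:axes}, at most $e$ parts are singletons. We thus find independently moving parts $E_0,\dots,E_{\delta'}$, each with $m_i=1$ and with at least two points.

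The projection of $\TT^2$ to their union has dimension $\delta'+1$. So together they impose at most $2\delta'+1$ conditions on $U_1$. Hence some $E_i$ imposes at most one condition on $U'=U_1(-E_0-\dots-E_{i-1})$. The same holds at nearby points of $Y_1$, and we can move $E_i$ while keeping $E_0,\dots,E_{i-1}$ fixed. Therefore $U'$ is not birational on $C'$. Finally $E_0,\dots,E_{i-1}$ impose at most $i+\delta'\le2\delta'$ conditions on $U_1$. By \eqref{eq:budget}, the codimension of $U'$ in $U$ is at most $c+2\delta'\le e+2t+\delta'\le3e$.
\end{proof}

\subsection{Linear series tangent to a critical family}
Green's $H^0$--lemma \cite[\S4.e]{green} reads as follows. Let $N,N'$ be line bundles on a curve and let $Q\subseteq H^0(N')$ be base point free. If $h^1(N-N')\le\dim Q-2$, then $Q\otimes H^0(N)\to H^0(N+N')$ is surjective.

Let $(X,V)$ be a reduced critical family, and let $U\subseteq V$ be a subspace with data $(f,M,\omega)$. Let $x\in X$ be generic over a countable field of definition of these objects. Write $\gamma(x)=[\Phi]$, and let $T\subseteq V$ be the affine tangent space to $\gamma(X)$ at this point. Set $Q=T\cap U$, and let $Q^2\subseteq H^0(2M)$ be the span of the products of pairs of elements of $Q$.

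\begin{lem}\label{lem:lin}
There is a subspace $Q'\subseteq Q$ of codimension at most $h^0(2M)-\dim Q^2$ with the following property. Let $S$ be the base divisor of $Q'\subseteq H^0(M)$, and set $Q''=Q'\cap H^0(M-2S)$ and $U'=\C\Phi+Q''$. If $h^1(M)\le\dim Q'-2$ and $Q''\ne0$, then there is a reduced critical family $(B',U')$ of excess $0$ which has a smooth branch at $x$ with tangent space contained in $T_xX$.
\end{lem}

\begin{proof}
Let $F$ be the base divisor of $V$. For $\Psi\in\Omega(-F)$ near $\Phi$, the zeros of $\Psi$ outside $F$ are simple and depend holomorphically on $\Psi$. This defines a local section $\sigma$ of $\gamma$ over $\pp\,\Omega(-F)$, through $x$. For $n\ge2$ and $q\in H^0(nK_C)$ set
\[
\xi_n^\Psi(q)=\sum_p\Res_p\frac{q}{\Psi^{n-1}},
\]
where $p$ runs over the zeros outside $F$ which belong to $D$. For $w\in\Omega(-F)$ and $\beta\in\Omega$, differentiation gives the classical formulae
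\begin{equation}\label{eq:der}
(\sigma^*\alpha^*\beta)(w)=-\xi_2(w\beta),\qquad \partial_w\,\xi_n(q)=-(n-1)\,\xi_{n+1}(wq).
\end{equation}
We view $H^0(nM)$ inside $H^0(nK_C)$ by means of $\omega^n$.

Let $\hat X\subseteq V$ be the germ at $\Phi$ of the cone over $\gamma(X)$. Since $X$ is critical, $\xi_2(T\cdot V)=0$ at every point of $\hat X$. Take $w_1,w_2,w_3\in T$, extend $w_2$ to a vector field tangent to $\hat X$, and differentiate the identity $\xi_2(w_2w_3)=0$ along $w_1$. We get
\[
\xi_3(w_1w_2w_3)=\xi_2\bigl((\partial_{w_1}w_2)w_3\bigr)=0 .
\]

Consider the map
\[
\hat X\to V/U\times H^0(2M)^*,\qquad \Psi\mapsto\bigl(\Psi\bmod U,\ \xi_2^\Psi\bigr).
\]
The kernel of its differential is $Q'=\{w\in Q\ |\ \xi_3(w\cdot H^0(2M))=0\}$. For $w\in Q$ the functional $\xi_3(w\,\cdot\,)$ kills $Q^2$, so $Q'$ has the stated codimension.

Since $x$ is generic, the fibre $Y$ of this map through $\Phi$ is smooth, with tangent spaces $Q'_\Psi$. Moreover the base divisor $S_\Psi$ varies holomorphically with constant multiplicities, and each $h^0(nM-lS_\Psi)$ is locally constant. We prove by induction on $n\ge3$ that, for $\Psi\in Y$ near $\Phi$,
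\begin{equation}\label{eq:ind}
\xi_n^\Psi \text{ vanishes on } H^0\bigl(nM-(2n-5)S_\Psi\bigr).
\end{equation}
For $n=3$, Green's lemma gives $Q'\cdot H^0(2M)=H^0(3M-S)$, because $h^1(M+S)\le h^1(M)$.

Assume \eqref{eq:ind} for $n$, set $l=2n-5$, and fix a point of $Y$. Let $q\in H^0(nM-(l+1)S)$, and extend it to a holomorphic family $q_\Psi\in H^0(nM-lS_\Psi)$. For $w\in Q'$ the derivative $\partial_wq_\Psi$ at our point still vanishes on $lS$, thanks to the extra vanishing of $q$. Differentiating $\xi_n^\Psi(q_\Psi)=0$ therefore gives $\xi_{n+1}(wq)=0$. Now
\[
(n-1)M-lS=M+(n-2)(M-2S)+S,
\]
and $M-2S$ is effective, so this bundle has $h^1\le h^1(M)$. By Green's lemma the products $wq$ span $H^0((n+1)M-(l+2)S)$. This proves \eqref{eq:ind}.

It follows that $\xi_n^\Phi$ kills all products of $n$ elements of $Q''$, for $n\ge3$. The same holds for $n=2$, as $Q''\subseteq T$. By \eqref{eq:der} and Taylor's formula, $\xi_2^\Psi(Q''\cdot Q'')=0$ for all $\Psi\in\Phi+Q''$ near $\Phi$. Also $\xi_2^\Psi(\Psi\beta)=0$ for every $\beta$. By homogeneity, $\xi_2^\Psi(U'\cdot U')=0$ for all $\Psi\in U'$ near $\Phi$.

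Let $B'$ be the component of $\gamma^{-1}(\pp U')$ containing the image under $\sigma$ of a neighbourhood of $[\Phi]$ in $\pp U'$. Then $(B',U')$ is critical by \eqref{eq:der}, has excess $0$, and is reduced by Bertini's theorem. The assertion on tangent spaces holds because $U'\subseteq T$.
\end{proof}

\section{Pairs of small defect in Brill--Noether loci}\label{sec:main}

Since $C$ generates its Jacobian, an irreducible closed subvariety $Z\subsetneq J^d(C)$ satisfies
\begin{equation}\label{eq:sum}
\dim(Z\pm W_1(C))=\dim Z+1 .
\end{equation}

\subsection{Subvarieties of the theta divisor}
We begin with $(d,s)=(g-1,0)$, so that $Z\subseteq\Theta=W_{g-1}(C)$ and $e=g-1-a-r$.

\begin{thm}\label{thm:main}
Let $A\subset J(C)$ be an abelian subvariety of dimension $a>0$. Let $Z\subseteq\Theta$ be irreducible and $A$--stable, of dimension $g-1-a-e$, with $e\le a/1000$. Then there is a double cover $\varphi\colon C\to C'$, with $C'$ of genus $g'>0$, such that one of the following holds:
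\begin{enumerate}
\item[(a)] $Z\subseteq\varphi^*J^{g'}(C')+W_{g-1-2g'}(C)$;
\item[(b)] $\varphi$ is \'etale, and every class in $Z$ has norm $K_{C'}$ and odd $h^0$.
\end{enumerate}
Moreover $\dim A_0\ge a-1000e$ and $\dim(A+A_0)\le a+e$, where $A_0$ is $\varphi^*J(C')$ in case {\rm (a)} and the Prym variety of $\varphi$ in case {\rm (b)}.
\end{thm}

Define the \emph{weight} of a pair in $\Theta$ to be $a-1000e$. We will show that a pair of positive defect and nonnegative weight can always be enlarged to one of larger weight. So, in the next four lemmas, we assume by contradiction:
\begin{itemize}
\item[(H)] $e\ge1$, $a\ge1000e$, and no pair $(A^+,Z^+)$ with $Z\subseteq Z^+\subseteq\Theta$ has larger weight than $(A,Z)$.
\end{itemize}
Note that $Z\not\subseteq W^1_{g-1}(C)$. Otherwise $Z+W_1(C)-W_1(C)$ would lie in $\Theta$ and have smaller defect.

Let $k_0\subset\C$ be a countable algebraically closed field over which $C$ and $Z$ are defined. We write $\td$ for transcendence degree over $k_0$. Abelian subvarieties of $J(C)$, and quotient curves of $C$ of positive genus, are countable in number, hence defined over $k_0$. A pencil of degree $\nu$ is spanned by two divisors, so it is defined over a field with $\td\le2\nu$.

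Let $L\in Z$ be generic over $k_0$ and let $V\subseteq\Omega$ be the conormal space to $Z$ at $L$. It has dimension $a+e+1$, and it is the conormal space to $Z$ at every point of $L+A$. Let $B_0$ be a component of $\alpha^{-1}(L+A)$ which dominates $L+A$. It has dimension $a$. At a smooth point $[D]$ of $\Theta$, the conormal line is spanned by the form with divisor $D+D'$. Hence $(B_0,V)$ is a big critical family of excess $e$.

\begin{lem}\label{lem:cover}
There is a subspace $U\subseteq V$, with data $(f\colon C\to C',M,\omega)$, such that either
\begin{enumerate}
\item[(I)] $\nu(U)=2$, $\dim U>a-11e$, $\deg M\le2a+24e$ and $g(C')\ge a-11e$; or
\item[(II)] $\nu(U)=4$, $\dim U>a-13e$ and $\deg M\le a+20e$.
\end{enumerate}
In both cases all subspaces of $U$ of codimension at most $2e$ are birational on $C'$.
\end{lem}

\begin{proof}
In case (II) the last assertion is automatic: a subspace of dimension $q$ which is not birational forces $\deg M\ge2(q-1)$.

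Let $B\subseteq B_0$ be a big family of dimension at least $a-11e$. The image of $L$ in $Z/A$ has $\td=r-a$. So a very general point of $B$ satisfies
\begin{equation}\label{eq:td}
\td(D),\ \td(D')\ \ge\ r-a+\dim B\ \ge\ g-1-a-12e .
\end{equation}

Apply Lemma \ref{lem:op}(ii) to $(B_0,V)$. If the resulting family has $\nu=1$, case (ii) of Lemma \ref{lem:coll} is impossible for it, since by Remark \ref{rem:one} the map $\alpha$ would be constant on $B_1$. So case (i) occurs, and we apply Lemma \ref{lem:op}(iii) and (ii). In any case we obtain a big reduced family of excess at most $e$, with dimension at least $a-5e$ and $\nu\ge2$. If $\nu\le3$ we apply Lemma \ref{lem:coll} again, followed in case (i) by Lemma \ref{lem:op}(iii). We arrive at one of two situations.

\smallskip
\emph{First situation: there is a big family $(B,U)$ with $\dim B\ge a-11e$ and $\nu=\nu(U)\ge4$.} Over a field of definition of $f$, the points lying over one zero of $h$ contribute at most $1$ to the transcendence degree of $D$, and at most $1$ to that of $D'$. Hence
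\[
\td(D)+\td(D')\le 4\nu+2g-2-(\nu-2)\deg M .
\]
By \eqref{eq:td}, $(\nu-2)(\deg M-4)\le2a+24e+8$. Since $\deg M\ge\dim U-1\ge a-11e$, this gives $\nu=4$ and $\deg M\le a+12e+8$. So (II) holds.

\smallskip
\emph{Second situation: $\nu\in\{2,3\}$ and case {\rm (ii)} of Lemma \ref{lem:coll} occurs.} Let $(B_1,U_1)$ be the freezing, so that $\dim B_1\ge a-11e$. Write $g'=g(C')$.

Suppose $U\subseteq f^*H^0(K_{C'})$. Then $g'>a-11e$, so $f$ is defined over $k_0$ and $\td(D)\le g'-1$. The Hurwitz formula and \eqref{eq:td} give
\[
(\nu-1)(g'-1)\le g-g'\le a+12e .
\]
Hence $\nu=2$ and $\deg M\le2g'-2\le2a+24e$.

Otherwise, by Remark \ref{rem:one}, each group which moves on $B_1$ lies entirely in $D$ or entirely in $D'$. Let there be $u$ and $u'$ such groups respectively. Since $B_1$ is big and $\alpha(B_1)$ lies in a translate of $f^*J(C')$, each of $u,u',g'$ is at least $a-11e$. Again $f$ is defined over $k_0$, and \eqref{eq:td} shows that $(\nu-1)u$ and $(\nu-1)u'$ are at most $a+12e$. Hence $\nu=2$ and $u+u'\le2a+24e$.

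In both cases $\nu=2$, $g'\ge a-11e$, and the moving part of $U_1$ on $C'$ has degree at most $2a+24e$. If all subspaces of $U_1$ of codimension at most $2e$ are birational on $C'$, then $U_1$ satisfies (I). If one of them has degree $\mu\ge2$ on $C'$, then $\mu(a-13e)\le2a+24e$. So $\mu=2$, and this subspace satisfies (II).
\end{proof}

Fix $U$ as in Lemma \ref{lem:cover}. Let $k_f\supseteq k_0$ be an algebraically closed field of definition of $f$ with $\td\le8$. Let $k_1\supseteq k_f$ be a countable algebraically closed field over which $L$, $B_0$ and $U$ are defined. Choose $x\in B_0$ generic over $k_1$. From now on $D$ and $D'$ are the divisors attached to $x$. The class $[D]$ is generic in $L+A$ over $k_1$, and generic in $Z$ over $k_0$. In particular $h^0(D)=h^0(D')=1$ and $\td(D)=r$.

\begin{lem}\label{lem:through}
There is a reduced critical family $(B',U')$ of excess $0$, with $\dim B'\ge a-360e$, which has a smooth branch at $x$ with tangent space contained in $T_xB_0$. The map $\varphi\colon C\to C_1$ attached to $U'$ is defined over $k_f$.
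\end{lem}

\begin{proof}
Let $(X,V_1)$ be the reduced freezing of $(B_0,V)$ through $x$ given by Lemma \ref{lem:op}(ii). The point $x$ is generic in $X$ over the algebraic closure of the field generated over $k_1$ by the frozen coordinates. We apply Lemma \ref{lem:lin} to this family and to $U\cap V_1$.

The space $T$ has codimension at most $2e$ in $V$. So $Q=T\cap U$ has codimension at most $2e$ in $U$, and it is birational on $C'$. Thus the map attached to $U\cap V_1$ is still $f$. Its line bundle has no larger degree than that of $U$, and we call it $M$ again.

In case (II) we have $\dim Q>a-15e$, $\dim Q^2\ge2\dim Q-1$ and $h^0(2M)\le2\deg M+1$. So $Q^2$ has codimension at most $70e$, and $\dim Q'>a-85e$. It follows that $\deg S\le105e$ and $\dim Q''>a-190e$. In particular $Q''$ is birational on $C'$. By Clifford's theorem $h^1(M)=0$.

In case (I), write $g'=g(C')$. By Clifford and Riemann--Roch, a linear series on $C'$ of projective dimension at least $q$, with $q\le a-11e$, has moving part of degree at least $2q$. We have $\dim Q>a-13e$. Castelnuovo's estimate \cite[Chapter III, \S2]{acgh} for the birational series $Q$ gives
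\[
\dim Q^2\ge\dim Q+\min\{2a-26e,\ 2\dim Q-3\}\ge3a-39e .
\]
This exceeds $\deg M+1$, so $2M$ is nonspecial, and
\begin{equation}\label{eq:2M}
3a-39e\le h^0(2M)=2\deg M+1-g'\le3a+60e .
\end{equation}
Thus $Q^2$ has codimension at most $99e$, and $\dim Q'>a-112e$. It follows that $\deg S\le2a+24e-2(a-112e)=248e$ and $\dim Q''>a-360e$. If $M$ is special, Clifford's theorem and \eqref{eq:2M} give
\[
h^1(M)\le g'-\tfrac12\deg M\le\tfrac32\deg M+1-3a+39e\le76e .
\]
Finally, the map defined by $Q''$ on $C'$ has degree at most $3$, since $4(a-360e)>2a+24e$.

In both cases the hypotheses of Lemma \ref{lem:lin} hold, and we obtain $(B',U')$. A curve of genus at least $5$ has only countably many quotients of degree at most $3$. So in both cases the map attached to $Q''$ is defined over $k_f$. It factors through $\varphi$, and it has only finitely many intermediate curves. Hence $\varphi$ is defined over $k_f$ as well.
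\end{proof}

The differential of $\alpha$ is injective on $T_xB_0$, so $B'$ is big. By Lemma \ref{lem:coll} all the partial traces of $(B',U')$ agree. By Remark \ref{rem:one}, $\deg\varphi\ge2$, and either $U'\subseteq\varphi^*H^0(K_{C_1})$, or no group of $B'$ has exactly one coordinate in $D$. The next two lemmas exclude both possibilities.

\begin{lem}\label{lem:pull}
$U'$ is not contained in $\varphi^*H^0(K_{C_1})$.
\end{lem}

\begin{proof}
Suppose it is, and let $g_1$ be the genus of $C_1$. Then $g_1>a-360e$, so $\varphi$ is defined over $k_0$ and $r=\td(D)\le g_1-1$. By the Hurwitz formula, $(\deg\varphi-1)(g_1-1)\le g-g_1\le a+e$. So $\varphi$ is a double cover; let $\iota$ be its involution.

The divisor $D+D'$ is the sum of the ramification divisor and the pull back of a canonical divisor of $C_1$. Write
\[
D=\varphi^*N+R+D_0,\qquad D'=\varphi^*N'+R'+D_0' .
\]
Here $N,N'$ are as large as possible, $R,R'$ consist of ramification points, and $D_0,D_0'$ contain none. Then $R+R'$ is the ramification divisor and $D'_0=\iota D_0$.

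Suppose $N=N'=0$ and $R=R'=0$. Then $\varphi$ is \'etale, $D$ has norm $K_{C_1}$, and $h^0(D)=1$. So $Z$ lies in a variety of type (b), whose weight is $g_1-1>a-1000e$. This contradicts (H).

Otherwise, replacing $Z$ by $K_C-Z$ if necessary, we may assume $u+\deg R>0$, where $u=\deg N$. Since $h^0(D)=1$, we have $u\le g_1$. If $u=g_1$, then $Z$ lies in a variety of type (a) of weight $g_1$, again contradicting (H). So $u<g_1$.

The classes of $N$ and $D_0$ are rational functions of $[D]\in Z$. On a general $A$--orbit, $[N]$ is a translate of a homomorphism $\psi\colon A\to J(C_1)$. Let $k=\dim\psi(A)$, and let $A^+$ be the identity component of $\ker\psi$. By \eqref{eq:DF} applied to $W_u(C_1)$, we have $2k\le u$.

Let $Z_1$ be the closure of the locus described by $[D_0]$. It is $A^+$--stable, of dimension at least $r-u$. Set $Z^+=Z_1+W_{2u+\deg R}(C)$. Then $Z\subseteq Z^+\subseteq\Theta$, and $\dim Z^+\ge r+u+\deg R$ by \eqref{eq:sum}. The weight of $(A^+,Z^+)$ exceeds that of $(A,Z)$ by at least
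\[
1000(u+\deg R-k)-k>0 .
\]
In particular $A^+\ne0$, and (H) is contradicted.
\end{proof}

\begin{lem}\label{lem:single}
Some group of $B'$ has exactly one coordinate in $D$.
\end{lem}

\begin{proof}
Suppose not. Call \emph{block} a set $\operatorname{Supp}(D)\cap\varphi^{-1}(y)$ with at least two elements, where $y\in C_1$ is transcendental over $k_1$. A coordinate which is nonconstant on $B'$ is nonconstant on $X$, because $U'\subseteq V_1$. So every coordinate of $D$ which is nonconstant on $B'$ lies in a block.

A block with $n$ elements is a generic point of a curve in the symmetric product $C(n)$, defined over $k_1$. Let $\Delta_1,\dots,\Delta_l$ be the normalizations of the distinct curves which arise, and $n_1,\dots,n_l$ the sizes of their blocks. The blocks form a divisor $N_i$, say of degree $u_i$, on each $\Delta_i$. Each block has transcendence degree $1$ over $k_f$. So $r=\td(D)\le8+g-1-\sum(n_i-1)u_i$, that is,
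\begin{equation}\label{eq:blocks}
\sum(n_i-1)u_i\le a+e+8 .
\end{equation}

A pencil containing $N_i$ would make $D$ move in a rational family. Hence $h^0(N_i)=1$ and $u_i\le g(\Delta_i)$. The divisor $N_i$ is a rational function of $[D]\in L+A$. So its class describes a translate of an abelian variety in $W_{u_i}(\Delta_i)$, say of dimension $a_i$. The points in all the blocks therefore have transcendence degree at most $\sum a_i$ over $k_1$, and their differentials have rank at most $\sum a_i$ on $T_xB_0$. A tangent vector to the branch of $B'$ at $x$ which is killed by these differentials is killed by $d\alpha$, so it is zero. Hence
\[
\sum a_i\ge\dim B'\ge a-360e .
\]

Call $i$ \emph{full} if $n_i=2$ and $u_i=g(\Delta_i)$, and let $a_0$ be the sum of the $u_i$ over the full indices. We always have $a_i\le u_i$. If $u_i<g(\Delta_i)$, then $2a_i\le u_i$ by \eqref{eq:DF}. So $2a_i\le(n_i-1)u_i$ whenever $i$ is not full. By \eqref{eq:blocks},
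\[
a_0\ge2\sum a_i-\sum(n_i-1)u_i\ge a-729e .
\]

The product of the symmetric products $\Delta_i(u_i)$, over the full indices, maps finitely to $C(2a_0)$. Its image contains a subdivisor of $D$, which has $h^0=1$. So its image $G$ in $W_{2a_0}(C)$ has dimension $a_0$. Since $u_i=g(\Delta_i)$, the variety $G$ is also the image of $\prod J^{u_i}(\Delta_i)$. Hence it is a translate of an abelian subvariety $A^+$.

By \eqref{eq:sum}, $Z^+=G+W_{g-1-2a_0}(C)$ forms with $A^+$ a pair of defect $0$. By \eqref{eq:DF}, $Z^+$ is an irreducible component of $\{\lambda\ |\ \lambda+A^+\subseteq\Theta\}$, so it is defined over $k_0$. It contains $[D]$, hence it contains $Z$. Its weight is $a_0>a-1000e$, contradicting (H).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:pull} and \ref{lem:single} show that no pair satisfies (H). Among the pairs $(A_0,Z_0)$ with $A_0\ne0$ and $Z\subseteq Z_0\subseteq\Theta$, choose one of maximal weight. This weight is at least $a-1000e\ge0$. Since (H) fails for $(A_0,Z_0)$, its defect is zero, and so $\dim A_0\ge a-1000e$. By \cite[Theorem 3.1]{cmp}, every pair of defect zero in $\Theta$ is of type (a) or (b) of the Introduction.

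Finally, $Z+A_0\subseteq Z_0$ is stable under $A+A_0$. So \eqref{eq:DF} gives $\dim(A+A_0)\le g-1-r=a+e$.
\end{proof}

\subsection{Arbitrary Brill--Noether loci}
We pass to the theta divisor by adding and subtracting points, as in \cite{df,cmp}.

\begin{cor}\label{cor:main}
Assume {\rm (*)}, with defect $e\le a/1000$. Then $Z\subseteq Z_0\subseteq W^s_d(C)$ for a pair $(A_0,Z_0)$ of type {\rm (a)} or {\rm (b)} of the Introduction, with $\dim A_0\ge a-1000e$ and $\dim(A+A_0)\le a+e$.
\end{cor}

\begin{proof}
Since $W^s_d(C)\ne J^d(C)$, we have $t:=g-1-d+s\ge0$. The variety $Z'=Z-W_s(C)+W_t(C)$ is $A$--stable and lies in $\Theta$. By \eqref{eq:sum} it has dimension $r+s+t$, hence defect $e$. Apply Theorem \ref{thm:main} to $Z'$. In case (b) the norm is constant on $Z'$, which forces $s=t=0$, and we are done.

In case (a), for a line bundle $L$ on $C$ let $\mu(L)$ be the largest degree of a line subbundle of $\varphi_*L$. Equivalently, it is the largest degree of a line bundle $N$ on $C'$ with $h^0(L-\varphi^*N)>0$. Set
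\[
\epsilon(L)=2\mu(L)-\deg\varphi_*L=2\mu(L)-\deg L+g+1-2g' .
\]
Then $\epsilon\ge2$ on $Z'$.

Suppose $\epsilon(L-p)\ge2$ for general $p\in C$. Then $\epsilon(L)\ge1$, so $\varphi_*L$ is unstable and has a unique line subbundle $N$ of degree $\mu(L)$. The map $\varphi^*N\to L$ does not vanish at a general point $p$. Hence $\mu(L-p)<\mu(L)$, that is, $\epsilon(L)\ge\epsilon(L-p)+1$. The same holds with $L+p$ in place of $L-p$, because $\epsilon(L+p)=\epsilon(L-\iota p)$, where $\iota$ is the involution of $\varphi$.

Applying this $s+t$ times gives $\epsilon(L)\ge2+s+t$ for all $L\in Z$. This says $\mu(L)\ge g'+s$, so $Z\subseteq\varphi^*J^{g'+s}(C')+W_{d-2g'-2s}(C)$.
\end{proof}

\subsection{Examples}\label{ssec:ex}
The first example shows that $A$ need not be contained in $\varphi^*J(C')$, however large $a/e$ is. The other two limit the range of Corollary \ref{cor:main}.

\begin{ex}
Let $C'\to\pp^1$ have degree $3$, with $C'$ of genus $g'>0$. Let $E\to\pp^1$ have degree $2$, with $E$ elliptic, and assume that the branch loci are disjoint. The fibre product $C$ has genus $2g'+5$. Let $\varphi\colon C\to C'$ and $\psi\colon C\to E$ be the projections. Then
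\[
Z=\varphi^*J^{g'}(C')+\psi^*J^1(E)\subset W_{2g'+3}(C)
\]
is a translate of an abelian variety of dimension $g'+1$, and $e=1$.
\end{ex}

\begin{ex}
Let $\psi\colon C\to C''$ be a triple cover of a curve of genus $a>0$, with $g>6a+2$. Then $Z=\psi^*J^a(C'')\subset W_{3a}(C)$ has defect $e=a$. Type (b) does not occur in this degree. A variety of type (a) in $W_{3a}(C)$ would have $2g'\le3a$, and the Castelnuovo--Severi inequality would give $g\le3a+2g'+2\le6a+2$. So the conclusion of Corollary \ref{cor:main} fails with $e=a$, for every $a$.
\end{ex}

\begin{ex}
Let $(S,\Xi_1)$ be a principally polarized abelian surface with endomorphism ring $\mathbb Z[\eta]$, where $\eta=(1+\sqrt5)/2$. Then $S$ is simple, $\Xi_2=\eta^*\Xi_1$ is a principal polarization, and $\Xi_1\cdot\Xi_2=\operatorname{Tr}(\eta^2)=3$. The system $|\Xi_1+\Xi_2|$ has type $(1,5)$, so it is base point free \cite[Chapter 10]{bl}. A smooth member $C$ has genus $6$.

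The translates of $\Xi_1$ cut divisors of degree $5$ on $C$. Their classes form a translate $Z\subset W_5(C)$ of the abelian surface $A=\Pic^0(S)\subset J(C)$. Here $a=2$ and $e=1$.

Suppose $Z\subseteq Z_0$ for a pair $(A_0,Z_0)$ of defect zero. Since $g$ is even, the double cover is ramified and the pair is of type (a). By \eqref{eq:DF} applied to $Z+A_0$ we have $2\dim(A+A_0)\le5$. So $A_0\subseteq A$, and $A_0=A$ because $A$ is simple. The involution of $C$ then fixes the $1$--forms restricted from $S$, so it is induced by a translation of $S$. This is impossible, since it has a fixed point. Thus Theorem \ref{thm:main} fails for $e=a/2$.
\end{ex}

\end{document}
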